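\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\newcommand\fr{\mathrm{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
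\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fz{\mathfrak{z}}
\newcommand\In{\subseteq}

\title[Subgroup schemes of $\PGL_{2,k}$]{Subgroup schemes of $\PGL_{2,k}$ over an arbitrary field of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to conjugacy, the closed subgroup schemes of $\PGL_{2,k}$ and of its twisted forms over any field of positive characteristic, and we classify the infinitesimal ones up to isomorphism. In odd characteristic, isomorphic infinitesimal subgroup schemes are conjugate. Over every imperfect field of characteristic $2$ we find unipotent subgroup schemes which are missing from the list of Gouthier and Tossici. We also answer their question on trigonalizable group schemes.
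\end{abstract}

\maketitle

\section{Introduction}

This paper is about the closed subgroup schemes of $\PGL_{2,k}$, where $k$ is any field of characteristic $p>0$. The finite subgroups of $\PGL_2(k)$ are known up to conjugacy by work of Beauville \cite{Beauville} and Faber \cite{Faber}; see \cite{GA} for twisted forms in characteristic different from $2$. For $k$ algebraically closed, Knop \cite{Knop} classified all subgroup schemes of $\SL_{2,k}$, hence of $\PGL_{2,k}$.

For nonreduced subgroup schemes over other fields, the closest result is that of Gouthier and Tossici \cite[Theorem 1.1]{GT}, in characteristic $2$. It asserts that the infinitesimal unipotent group schemes which embed in $\PGL_{2,k}$ are those which embed in one of a sequence of semi-direct products $\cD_n=\alpha_{2^n}\rtimes\alpha_2$. For perfect $k$ it also restricts the trigonalizable ones, and the authors ask whether every nontrivial semi-direct product $\cD_n\rtimes\mu_{2^l}$ occurs.

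Here we make no assumption on the field or on the subgroup scheme, and we allow twisted forms. Let $C$ be a smooth conic over $k$ and let $G=\Aut_C$, so that $G=\PGL_{2,k}$ when $C$ has a rational point. A \emph{subgroup} is a closed subgroup scheme, and \emph{conjugate} means conjugate under $G(k)$. Let $G_r$ be the kernel of the Frobenius $\fr^r\colon G\to G^{(p^r)}=\Aut_{C^{(p^r)}}$. The \emph{depth} of a subgroup $H\neq G$ is the largest $r$ such that $G_r\In H$.

Our first result is the classification up to conjugacy.

\begin{theo}\label{th:conj}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}[\upshape (1)]
\item The subgroups of $G$ of depth $0$ form the following disjoint families, the last four of which exist only for $p=2$:
\begin{enumerate}[\upshape (i)]
\item cyclic and dihedral subgroups of the normalizer of a torus;
\item subgroups of the affine group $\GG_a\rtimes\GG_m$ which meet $\GG_a$ nontrivially;
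\item \'etale subgroups of polyhedral or Lie type;
\item nontrivial subgroups of a nonsplit form of $\GG_a$;
\item extensions of $\mu_2$ by a unipotent group which have no fixed point, given by \eqref{eq:v};
\item graphs of additive polynomials, given by \eqref{eq:vi};
\item inverse images, under an isogeny $G\to\SL_{2,k}$, of the subgroups not containing $\mu_2$.
\end{enumerate}
Their members are listed in Definitions \ref{def:general} and \ref{def:two}, and their conjugacy classes in Propositions \ref{prop:general} and \ref{prop:two}.
\item The subgroups of depth $r$ are the inverse images under $\fr^r$ of the subgroups of depth $0$ of $G^{(p^r)}$. Two of them are conjugate if and only if their images are conjugate under $\fr^r(G(k))$.
\end{enumerate}
\end{theo}

If $k$ is perfect then $\fr^r(G(k))=G^{(p^r)}(k)$. In general, part (2) describes the conjugacy classes as the orbits of $G(k)$ on the data of part (1); we do not choose representatives of these orbits.

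The second result is the classification of the infinitesimal subgroups up to isomorphism. We write $\mu^L_n$ for the twist of $\mu_n$, through inversion, by a quadratic \'etale algebra $L$. The other group schemes in the statement are defined in \S\ref{sec:twisted}.

\begin{theo}\label{th:iso}
Let $H$ be an infinitesimal subgroup of $G$.
\begin{enumerate}[\upshape (1)]
\item If $p$ is odd, every subgroup of $G$ isomorphic to $H$ is conjugate to $H$.
\item If $p=2$ and $H$ has depth $0$, then $H$ is isomorphic to one of
\[
\mu^L_{2^l},\qquad \cB_{n,l}(d),\qquad \cD_n(c),\qquad \cH_{a,n}(c),
\]
where $l\ge0$, $n\ge1$ \textup{(}$n\ge2$ for the last one\textup{)}, $a\in k^\times$ and $c,d\in k$. All of them embed in $\PGL_{2,k}$. The only isomorphisms among them are those of Lemmas \ref{lem:B} and \ref{lem:DH}.
\item Let $p=2$ and let $H$ have positive depth. If $\fr(H)$ is neither unipotent nor contained in a torus, every isomorphism from $H$ to a subgroup of $\Aut_{C'}$, for a smooth conic $C'$, is induced by a unique isomorphism $C\to C'$. Otherwise the subgroups isomorphic to $H$ are those given by Proposition \ref{prop:pencil}.
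\end{enumerate}
\end{theo}

The group schemes $\cD_n$ and $\cH_{a,n}$ of \cite{GT} are $\cD_n(0)$ and $\cH_{a,n}(0)$. In the setting of that paper we obtain the following.

\begin{coro}\label{cor}
Let $k$ be a field of characteristic $2$.
\begin{enumerate}[\upshape (1)]
\item Up to isomorphism, the nontrivial infinitesimal unipotent subgroups of $\PGL_{2,k}$ are the $\alpha_{2^n}$, $\cD_n(c)$ and $\cH_{a,n}(c)$. If $n\ge3$ and $c$ is not a square, neither $\cD_n(c)$ nor $\cH_{a,n}(c)$, $a\ne0$, embeds in any $\cD_m$.
\item Up to isomorphism, the infinitesimal trigonalizable subgroups of $\PGL_{2,k}$ which are not unipotent are the $\mu_{2^l}$, $\cB_{n,l}(d)$ and $\cE_{n,l}(c,d)$, with $n,l\geq1$. If $k$ is perfect they are
\[
\mu_{2^l},\qquad \alpha_{2^n}\rtimes\mu_{2^l},\qquad \cD_n\rtimes\mu_{2^l},
\]
for the actions $\lambda\cdot t=\lambda t$ and $\lambda\cdot(\sigma,t)=(\lambda^{-1}\sigma,\lambda t)$.
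\end{enumerate}
\end{coro}

Thus part (1) of \cite[Theorem 1.1]{GT}, as stated in the arXiv version, holds if and only if $k$ is perfect; see Remark \ref{rem:GT}. In \S\ref{sec:actions} we determine all actions for which $\cD_n\rtimes\mu_{2^l}$ embeds in $\PGL_{2,k}$. The answer to the question above is negative, even for faithful actions.

For $k$ algebraically closed, Theorem \ref{th:conj} is covered by \cite{Knop}, and the reduction by inseparable isogenies is standard. Our proof does not use Knop's list. It does use the classical list of finite subgroups of $\PGL_2(\bar k)$, and it treats family (iii) by the cohomological method of \cite{Beauville,Faber}. Twisted forms of small group schemes of height one are studied in \cite{ST}.

\section{Subgroup schemes which appear in every characteristic}\label{sec:general}

Stabilizers, intersections and fixed points are schematic. We write $k^s\In\bar k$ for a separable and an algebraic closure of $k$, and $k^2$ for the set of squares in $k$.

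Let $\fg=\Lie G=H^0(C,\Theta_C)$ and $V=\fg^\vee$. The tangent sheaf $\Theta_C$ embeds $C$ in the plane $\PP(V)$ of lines of $V$, as the zero locus of a quadratic form $q\in S^2\fg$. The group $G$ acts faithfully on $V$, and it fixes $q$ because it has no nontrivial characters. Taking zeros identifies the lines of $\fg$ with the effective divisors of degree $2$ on $C$.

Write $G=\Aut(Q)$ for a quaternion algebra $Q$. Then $\fg=Q/k$, and the divisor of $u\in Q\setminus k$ is isomorphic to $\spec k[u]$. This gives the following fact.

\begin{itemize}
\item[(SN)] \emph{Two effective divisors of degree $2$ are in the same $G(k)$-orbit if and only if their algebras are isomorphic. A quadratic algebra $L$ occurs if and only if $C(L)\neq\emptyset$.}
\end{itemize}

For fields, this is the Skolem--Noether theorem together with the fact that $L$ embeds in $Q$ exactly when it splits $Q$. For the other algebras it is a clear statement about $\PP^1_k$.

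Given a group scheme with a character $\lambda$, a \emph{cocycle of weight $i$} is a function $\varphi$ such that $\varphi(hh')=\varphi(h)+\lambda(h)^i\varphi(h')$. A diagonalizable group has no first cohomology \cite[II, \S3]{DG}. Hence
\begin{equation}\label{eq:cocycle}
\text{a cocycle of weight $i$ which vanishes on $\ker\lambda$ is a multiple of $1-\lambda^i$.}
\end{equation}

For $j=1,2$ let $B_j=\GG_a\rtimes\GG_m$ be the group with law $(\lambda,\tau)(\lambda',\tau')=(\lambda\lambda',\tau+\lambda^j\tau')$. Consider triples $(M,f,d)$, where $M$ is a subgroup of $\GG_m$, $d\in k$, and $f\in k[X]$ is either zero or a monic additive polynomial, of degree $\kappa$, such that $f(\lambda^jX)=\lambda^{j\kappa}f(X)$ on $M$. We put
\[
B_j(M,f,d)=\{\lambda\in M,\ f(\tau)=d(1-\lambda^{j\kappa})\}.
\]
If $f=0$ the second equation is omitted. Whenever a parameter has no effect on the equations, as $d$ here when $f=0$ or $\lambda^{j\kappa}=1$ on $M$, we set it equal to $0$. For $a\in k^\times$ let $f_a(X)=a^\kappa f(X/a)$.

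\begin{lemm}\label{lem:affine}
Every subgroup of $B_j$ is $B_j(M,f,d)$ for a unique triple. Conjugation by $(\lambda_0,\tau_0)\in B_j(k)$ replaces this triple by $(M,f_a,a^\kappa d+f_a(\tau_0))$, where $a=\lambda_0^j$.
\end{lemm}

\begin{proof}
Let $H$ be a subgroup, let $M=\lambda(H)$, and write $H\cap\GG_a=\ker f$ with $f$ zero or monic additive. The case $f=0$ is clear. Otherwise, $f(\lambda^jX)=\lambda^{j\kappa}f(X)$ on $M$ because $H$ normalizes $\ker f$. So $f(\tau)$ is a cocycle of weight $j\kappa$ on $H$, and \eqref{eq:cocycle} gives $H\In B_j(M,f,d)$ for a unique $d$. The two groups have the same kernel and image under $\lambda$, so they are equal. Finally, conjugation sends $(\lambda,\tau)$ to $(\lambda,a\tau+\tau_0(1-\lambda^j))$.
\end{proof}

Let $D\In C$ be an \'etale divisor of degree $2$. Its pointwise stabilizer $T=T_D$ is the twist of $\GG_m$ by $k[D]$. Its stabilizer is $T\rtimes\langle\iota\rangle$, where $\iota\in G(k)$ is an involution which inverts $T$; such an element exists by Skolem--Noether, and we fix one.

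The subgroups of $T$ are the $T[n]$, $n\ge0$, where $T[0]=T$. If a subgroup $H$ of $T\rtimes\langle\iota\rangle$ is not in $T$ and $H\cap T=T[n]$, then $H\cap T\iota$ is a $T[n]$-torsor, hence a fibre of the quotient map by $T[n]$ over a rational point. So $H$ is
\[
\Dih_D(n,u)=T[n]\sqcup\{s\iota\mid s\in T,\ s^n=u\}
\]
for a unique $u\in T(k)$, with $u=1$ if $n=0$.

Call a finite subgroup of $\PGL_2(\bar k)$ \emph{large} if all its orbits in $\PP^1(\bar k)$ have at least three points, or if $p$ is odd and it is a Klein four-group. We use the classical theorem of Klein and Dickson in the following form \cite[Theorems B and C, and the remarks after them]{Faber}. For odd $p$ the large groups are $(\ZZ/2)^2$, $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, $\PSL_2(\FF_{p^s})$ and $\PGL_2(\FF_{p^s})$. For $p=2$ they are the $\PGL_2(\FF_{2^s})$ with $s\ge2$. Isomorphic large groups are conjugate, and each is conjugate to a subgroup of $\PGL_2(\bar\FF_p)$.

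We may choose this subgroup $\Gamma$ stable under the Frobenius $\phi$ of $\bar\FF_p$. Indeed $\phi(\Gamma)=g\Gamma g^{-1}$ for some $g$, Lang's theorem gives $g=\phi(h)^{-1}h$, and then $h\Gamma h^{-1}$ is stable. So for each large group we fix an \'etale model $\Gamma\In\PGL_{2,\FF_p}$, and we call $N_\Gamma$ its normalizer.

\begin{defi}\label{def:general}
The first three families are the following.
\begin{enumerate}[\upshape (i)]
\item The trivial group, and the groups $T_D[n]$ and $\Dih_D(n,u)$ with $n\neq1$. For odd $p$ we exclude $\Dih_D(2,u)$.
\item The groups $B_1(M,f,d)$ with $f\neq X$, where $B_1$ is identified with the stabilizer of a point of $C(k)$.
\item The \'etale subgroups $H$ such that $H(\bar k)$ is large.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:general}
The conjugacy classes of nontrivial groups in these families correspond bijectively to the following data.
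\begin{enumerate}[\upshape (i)]
\item The isomorphism class of a quadratic \'etale algebra $L=k[D]$ with $C(L)\ne\emptyset$, the integer $n$, and whether the group is dihedral; for $\Dih_D(n,u)$ with $n>0$, also the class of $u$ in $T_D(k)/T_D(k)^{2n}$ up to inversion.
\item The triple $(M,f,d)$, up to the substitutions of Lemma \ref{lem:affine}.
\item The model $\Gamma$, and an element of $H^1(k,N_\Gamma)$ whose image in $H^1(k,\PGL_2)$ is the class of $C$. The group $N_\Gamma$ is finite \'etale.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The group determines $D$. If $p\mid n$, then $D$ is the divisor of its Lie algebra. Otherwise $D$ is the fixed scheme of $T[n]$; in the dihedral case $n\geq3$, so $T[n]$ is geometrically the only cyclic subgroup of index $2$. By (SN) it remains to conjugate by $T(k)\rtimes\langle\iota\rangle$. An element $s\in T(k)$ changes $u$ into $s^{2n}u$, and $\iota$ changes it into $u^{-1}$.

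(ii) The group has only one fixed point, and $G(k)$ is transitive on $C(k)$. So it remains to conjugate by $B_1(k)$.

(iii) Since $\Gamma$ is \'etale, $\Lie N_\Gamma$ is the space of $\Gamma$-invariant vector fields. This is zero for the Klein group, which acts on vector fields through its three nontrivial characters. It is zero in the other cases because the zeros of an invariant vector field contain an orbit. So $N_\Gamma$ is finite \'etale. The pairs $(C,H)$ in question are the forms of $(\PP^1,\Gamma)$, whose automorphism group is $N_\Gamma$, and the claim follows by descent.
\end{proof}

\section{Subgroup schemes which appear only in characteristic $2$}\label{sec:two}

In this section $p=2$. The polar form of $q$ has a radical $ke$ with $q(e)\ne0$, and we rescale $q$ so that $q(e)=1$. The plane $W=V/ke$ is symplectic. The projection $C\to\PP(W)$ is purely inseparable of degree $2$, so it identifies $\PP(W)$ with $C^{(2)}$.

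The group $G$ fixes $e$ and $q$. Conversely, the subgroup of $\GL(V)$ fixing $e$ and $q$ acts faithfully on $C$, so it equals $G$. We get a homomorphism
\[
\nu\colon G\to\SL(W)
\]
whose composite with $\SL(W)\to\PGL(W)$ is $\fr$. In particular $G_1=\nu^{-1}(\mu_2)$. Put $N=\ker\nu$ and $\fn=\Lie N$.

Let $\xi$ be a rational point of $\PP(W)$ and let $P=P_\xi\In G$ be its stabilizer. Choose symplectic coordinates $x,y$ on $W$ such that $\xi$ is given by $y=0$, and any linear form $z$ with $z(e)=1$. Then
\[
q=z^2+xy+cx^2+by^2
\]
for some $b,c\in k$, and the fibre of $C$ over $\xi$ has algebra $K_\xi=k[z]/(z^2+c)$. If $C(k)\ne\emptyset$ we can arrange $b=0$. If $c\in k^2$ we can arrange $b=c=0$. Substituting in $q$, we see that $P$ consists of the maps
\[
(x,y,z)\longmapsto(\lambda x+\lambda^{-1}\tau y,\ \lambda^{-1}y,\ z+\lambda\sigma x+\lambda^{-1}ty)
\]
such that
\begin{equation}\label{eq:P}
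\sigma^2=c(1+\lambda^{-2}),\qquad t^2=\tau+c\tau^2+b(1+\lambda^2).
\end{equation}
The group law is
\begin{equation}\label{eq:law}
(\lambda,\sigma,\tau,t)(\lambda',\sigma',\tau',t')=
(\lambda\lambda',\ \sigma+\lambda^{-1}\sigma',\ \tau+\lambda^2\tau',\ t+\lambda t'+\lambda^2\sigma\tau').
\end{equation}
We have $N=\{\lambda=1,\tau=0\}\simeq\alpha_2\times\alpha_2$, so $\nu$ is an isogeny. On $P$ it is the map $(\lambda,\tau)$ onto the stabilizer $B_2$ of $\xi$ in $\SL(W)$. We also need the subgroups
\[
U=\{\lambda=1,\ \sigma=0\}\simeq\{t^2=\tau+c\tau^2\}\In\GG_a^2,\qquad A=U\cap N\simeq\alpha_2 .
\]
The group $U$ is a form of $\GG_a$ with Frobenius kernel $A$, and $\tau$ identifies $U/A$ with $\GG_a$.

\begin{lemm}\label{lem:P}\leavevmode
\begin{enumerate}[\upshape (1)]
\item Inside $\fg=V^\vee$ we have $\Lie A=ky$ and $\fn=W^\vee$. A line of $\fg$ has an \'etale divisor if and only if it is not contained in $\fn$.
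\item The only geometric point fixed by $A$ is $(1:0:\sqrt c)$. Its stabilizer in $P_{\bar k}$ is given by $\sigma=\sqrt c\,(1+\lambda^{-1})$.
\item Every element of $P(k)$ has $\sigma=0$. If $b=c=0$, the values $(\lambda_0,\tau_0)$ of $(\lambda,\tau)$ on $P(k)$ are those with $\lambda_0\in k^\times$ and $\tau_0\in k^2$. If $c\notin k^2$ then $P(k)=U(k)$, and the values are those with $\lambda_0=1$ and $\tau_0+c\tau_0^2\in k^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
On the open set $y\ne0$ the group $A$ translates $z/y$. So its vector field vanishes only over $\xi$, and $\Lie A=ky$. Letting $\xi$ vary gives $W^\vee\In\fn$, with equality by dimension. The tangent lines of $C$ are the lines through $e$. This proves (1). The rest is read from the formulas above.
\end{proof}

\begin{defi}\label{def:two}
The last four families are the following. Here $\xi$ is any rational point of $\PP(W)$, equations are taken inside $P_\xi$, and $f$ is zero or monic additive.
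\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{3}
\item The nontrivial subgroups of $U$, when $c\notin k^2$. The \'etale ones are the finite Galois-stable subgroups of $U(k^s)$. The others contain $A$, so they are the groups $U\cap\{f(\tau)=0\}$.
\item The groups
\begin{equation}\label{eq:v}
\{\lambda^2=1,\ \sigma=w(1+\lambda),\ f(\tau)=0\},\qquad w\in k,\ w^2\neq c.
\end{equation}
\item The groups
\begin{equation}\label{eq:vi}
\{\lambda^m=1,\ \sigma=g(\tau)+w(1+\lambda^{-1})\},\qquad w\in k,
\end{equation}
where $g=\sum g_iX^{2^i}\neq0$, and $m\geq1$ divides $2^{i+1}+1$ whenever $g_i\ne0$.
\item The groups $\nu^{-1}(S)$, where $S\In\SL(W)$ is either \'etale, or equal to $B_2(\mu_m,f,d)$ with $m$ odd and $df/dX=0$.
\end{enumerate}
\end{defi}

Apart from the condition on $\lambda$, the equations \eqref{eq:v} and \eqref{eq:vi} express the vanishing of cocycles, so they define subgroups. In (vi), the parameter $w$ is $0$ if $m=1$. Since $\SL_2(k^s)\to\PGL_2(k^s)$ is injective, the \'etale subgroups of $\SL(W)$ correspond to the \'etale subgroups of $\PGL(W)$ whose $k^s$-points have square determinant. We will see that the latter belong to the families (i)--(iv) of the conic $\PP(W)$.

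\begin{prop}\label{prop:two}
Two groups $\nu^{-1}(S)$ with $S$ \'etale are conjugate if and only if the groups $S$ are conjugate under $\nu(G(k))$.

For the other groups of Definition \ref{def:two}, fix one $\xi$ for each isomorphism class of non-\'etale quadratic algebras $K=K_\xi$ with $C(K)\neq\emptyset$. The conjugacy classes in each family are then given by $K$ and by the parameters, up to the following substitutions, with $(\lambda_0,\tau_0)$ as in Lemma \ref{lem:P}\textup{(3)}:
\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{3}
\item none;
\item $(f,w)\mapsto(f_{\lambda_0^2},\,w/\lambda_0)$;
\item $(m,g,w)\mapsto(m,\,\tilde g,\,w/\lambda_0+\tilde g(\tau_0))$, where $\tilde g(X)=\lambda_0^{-1}g(X/\lambda_0^2)$;
\item those of Lemma \ref{lem:affine}.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion is clear. Any other group $H$ determines $\xi$. In (iv) it is the image of the only geometric fixed point. In (v) and (vi) we have $\Lie H\cap\fn=ky$. In (vii) it is the only point fixed by $S$. The parameters are then determined by $\nu(H)$ and by the function $\sigma$ on $H$; in (vi), note that $\nu(H)\cap\GG_a=\ker g^2$ and that $\sigma$ restricts to $g$ there.

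By (SN) it remains to conjugate by $P(k)$. By \eqref{eq:law} this has the effect
\[
(\lambda,\sigma,\tau)\longmapsto(\lambda,\ \lambda_0^{-1}\sigma,\ \lambda_0^2\tau+\tau_0(1+\lambda^2)),
\]
which gives (v)--(vii). In (iv), $P(k)=U(k)$ centralizes $U$.
\end{proof}

\section{Proof of Theorem \ref{th:conj}}

If $H$ contains every $G_r$, its ideal lies in all powers of the maximal ideal of the identity, so $H=G$. Thus the depth of a proper subgroup is finite. Part (2) follows from $G/G_r=G^{(p^r)}$.

Let $H$ have depth $0$, which means that $\fh=\Lie H$ is not $\fg$. We show that $H$ is in one of the families.

\smallskip\noindent\emph{Case 1: $H$ is \'etale.} We may assume that $\Gamma=H(k^s)=H(\bar k)$ is neither trivial nor large.

If $\Gamma$ fixes two points, the fixed scheme of $H$ is an \'etale divisor $D$ of degree $2$, and $H=T_D[n]$.

If $\Gamma$ fixes no point, it has an orbit of two points. It is then dihedral of order $2n$ with $p\nmid n$. We have $n\ne1$ because an involution has a fixed point, and $n\neq2$ because $\Gamma$ is not large. So its cyclic subgroup of order $n$ is characteristic, the fixed scheme $D$ of this subgroup is defined over $k$, and $H=\Dih_D(n,u)$.

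Suppose that $\Gamma$ fixes exactly one point $x_0$. It contains a nontrivial unipotent element, since otherwise it would be cyclic with a semisimple generator. All such elements have fixed scheme $2x_0$, so this divisor descends from $k^s$ to $k$. If $x_0$ is rational, $H$ is in family (ii). If not, the algebra of the divisor is an inseparable quadratic field. Then $p=2$ and $H\In P_\xi$ with $c\notin k^2$. As $c$ is not a square in $k^s$, Lemma \ref{lem:P}(3) gives $\Gamma\In U(k^s)$, and $H$ is in family (iv).

\smallskip\noindent\emph{Case 2: $p$ is odd and $\fh\ne0$.} There is a nondegenerate invariant bilinear form on $\fg$, so $\fh$ or $\fh^\perp$ is an $H$-stable line. Hence $H$ stabilizes a divisor $D$ of degree $2$. If $D$ is \'etale, then $H\cap T_D=T_D[n]$ with $p\mid n$, and $H$ is in family (i).

Otherwise $D=2x_0$ with $x_0\in C(k)$. Since $2$ is invertible, $D$ and $x_0$ have the same stabilizer, so $H=B_1(M,f,d)$. If $f\ne X$ this is in family (ii). If $f=X$ it fixes $\infty$ and $d$, and is in family (i).

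\smallskip\noindent\emph{Case 3: $p=2$, $\fh\neq0$ and $\fh\cap\fn=0$.} Then $\fh$ is a line with an \'etale divisor, and $H$ is in family (i) as in Case 2.

\smallskip\noindent\emph{Case 4: $p=2$ and $\fh\cap\fn$ is a line.} This line is $H$-stable. By Lemma \ref{lem:P}(1) there is a point $\xi$ such that $H\In P$ and $H\cap N=A$. Write $H/A=\nu(H)=B_2(M,f,d)$. The function $\sigma$ descends to a cocycle of weight $-1$ on this group.

On $\ker f$, it is a homomorphism to $\alpha_2$ by \eqref{eq:P}. If $f=0$ this homomorphism is trivial, and we put $g=0$. Otherwise it is given by an additive polynomial $g$ with $\deg g<\deg f$ and $f\mid g^2$. Conjugation by $H$ shows that $g(\lambda^2X)=\lambda^{-1}g(X)$ on $M$, first modulo $f$ and then identically, by degree. So $g(\tau)$ is also a cocycle of weight $-1$. By \eqref{eq:cocycle} there is $w\in k$ such that
\[
H=\{(\lambda,\tau)\in B_2(M,f,d),\ \sigma=g(\tau)+w(1+\lambda^{-1})\}.
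\]
Squaring the last equation gives
\begin{equation}\label{eq:square}
g(\tau)^2=(c+w^2)(1+\lambda^{-2}).
\end{equation}

Suppose that $g=\sum g_iX^{2^i}\neq0$. Then $\lambda^{2^{i+1}+1}=1$ on $M$ whenever $g_i\ne0$, so $M=\mu_m$ and $H$ is contained in the group \eqref{eq:vi}. By \eqref{eq:square}, that group has order at most $4m\deg g$. The degrees of $f$ and $g$ are powers of $2$, so $\deg f=2\deg g$ and $H$ has order $4m\deg g$. Hence $H$ is in family (vi).

Suppose that $g=0$. If $M$ is trivial then $A\In H\In U$, so $H$ is in family (ii) or (iv) according as $c$ is a square or not. If $w^2=c$, then $H$ fixes the rational point $(1:0:w)$ and contains $A$, so it is in family (ii). In the remaining case \eqref{eq:square} forces $M=\mu_2$, hence $d=0$, and $H$ is in family (v).

\smallskip\noindent\emph{Case 5: $p=2$ and $\fh=\fn$.} Then $H=\nu^{-1}(S)$ with $\mu_2\not\In S$. Assume that $S$ is not \'etale. The restricted Lie algebra $\Lie S$ does not contain $\Id$, and $u^2=\det(u)\Id$ for every $u\in\mathfrak{sl}(W)$. So $\det$ vanishes on $\Lie S$. Since $\det$ defines a smooth conic in $\PP(\mathfrak{sl}(W))$, the space $\Lie S$ is spanned by one nilpotent element.

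The image of this element is an $S$-stable line $\xi$, so $S=B_2(M,f,d)$ with $df/dX=0$. If $M$ contained $\mu_2$, then $S$ would contain the centre $\{\lambda^2=1,\tau=0\}$. So $M=\mu_m$ with $m$ odd, and $H$ is in family (vii).

\smallskip
It remains to check that the listed groups have depth $0$ and that the families are disjoint. The groups in (ii) and (iv) have exactly one geometric fixed point, which is rational only in (ii); in particular they do not contain $G_1$. Those in (i) have no fixed point or at least two. Those in (iii) have none, and so do those in (v)--(vii) by Lemma \ref{lem:P}(2). The Lie algebra is zero or that of a torus in (i) and (iii), a plane other than $\fn$ in (v), a line of $\fn$ in (vi), and $\fn$ in (vii). Finally, no \'etale group in (i) is large. \qed

\section{Some twisted infinitesimal group schemes}\label{sec:twisted}

We now define the group schemes of Theorem \ref{th:iso} and Corollary \ref{cor}. For any $p$, and for $n\ge1$, $l\ge0$, put
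\[
\cB_{n,l}(d)=\{\lambda^{p^l}=1,\ \tau^{p^n}=d(1-\lambda^{p^n})\}\In B_1 .
\]
It is a form of $\alpha_{p^n}\rtimes\mu_{p^l}$, and $\cB_{n,0}(d)=\alpha_{p^n}$.

\begin{lemm}\label{lem:B}\leavevmode
\begin{enumerate}[\upshape (1)]
\item $\mu^L_{p^l}\simeq\mu^{L'}_{p^l}$ if and only if $p^l\le2$ or $L\simeq L'$.
\item $\cB_{n,l}(d)\simeq\cB_{n,l}(d')$ if and only if the two groups are conjugate under $B_1(k)$. This means that $l\le n$, or that $d'=a^{p^n}d+\tau_0^{p^n}$ for some $a\in k^\times$ and $\tau_0\in k$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The Galois group acts on the character group $\ZZ/p^l$ through the quadratic character of $L$.

(2) We may assume $l\geq1$. Let $\Phi$ be an isomorphism. It respects the largest unipotent subgroups $\ker\lambda=\alpha_{p^n}$, and therefore the characters $\lambda$, which give the action on their Lie algebras. So $\tau\circ\Phi$ is a cocycle of weight $1$. Its restriction to $\alpha_{p^n}$ is $\sum_{i<n}a_i\tau^{p^i}$, and conjugation shows that $a_i(\lambda^{p^i}-\lambda)=0$ on $\mu_{p^l}$. Hence $a_i=0$ for $i>0$. By \eqref{eq:cocycle} we get $\tau\circ\Phi=a_0\tau+\tau_0(1-\lambda)$, so $\Phi$ is conjugation by $(a_0,\tau_0)$. Lemma \ref{lem:affine} gives the explicit condition.
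\end{proof}

If $l>n$ and $d$ is not a $p^n$-th power, then $\cB_{n,l}(d)$ is not a semi-direct product of $\alpha_{p^n}$ and $\mu_{p^l}$. Indeed, on a complement we would have $\tau=\tau_0(1-\lambda)$, and so $d=\tau_0^{p^n}$.

Now let $p=2$. For $c\in k$ and a nilpotent element $t$ of a $k$-algebra, the equation $\tau+c\tau^2=t^2$ has the unique nilpotent solution
\[
\tau_c(t)=t^2+ct^4+c^3t^8+c^7t^{16}+\cdots .
\]

\begin{defi}
For $n\ge1$, let $\cD_n(c)$ be the subgroup $\{\lambda=1,\ \tau^{2^{n-1}}=0\}$ of $P$. Thus $\cD_n(c)=\spec k[\sigma,t]/(\sigma^2,t^{2^n})$, with $\sigma$ primitive and
\[
\Delta t=t\otimes1+1\otimes t+\sigma\otimes\tau_c(t).
\]
For $n\ge2$ and $a\in k$, let $\cH_{a,n}(c)$ be its subgroup $\{\sigma=a\tau^{2^{n-2}}\}$. Thus $\cH_{a,n}(c)=\spec k[t]/(t^{2^n})$, with
\[
\Delta t=t\otimes1+1\otimes t+at^{2^{n-1}}\otimes\tau_c(t).
\]
For $n,l\ge1$, let $\cE_{n,l}(c,d)$ be the subgroup $\{\lambda^{2^l}=1,\ \tau^{2^{n-1}}=d(1+\lambda^{2^n})\}$ of $P$, with $b=0$.
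\end{defi}

Note that $\cH_{0,n}(c)=\alpha_{2^n}$. All these groups embed in $\PGL_{2,k}$, since the conic $z^2+xy+cx^2=0$ has a rational point. For an element $\varphi$ of a Hopf algebra we write $\delta\varphi=\Delta\varphi-\varphi\otimes1-1\otimes\varphi$.

\begin{lemm}\label{lem:DH}\leavevmode
\begin{enumerate}[\upshape (1)]
\item $\cD_n(c)\simeq\cD_n(c')$ if and only if $n\le2$ or $c+u^2c'\in k^2$ for some $u\in k^\times$.
\item Let $a\neq0$. Then $\cH_{a,n}(c)\simeq\cH_{a',n}(c')$ if and only if there is $u\in k^\times$ such that $a=u^{2^{n-1}+1}a'$ and, when $n\geq3$, also $c+u^2c'\in k^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $n\ge2$. Write $\tau=\tau_c(t)$; it is primitive. For $\gamma\in k^\times$ and a nilpotent element $\varphi$ of either Hopf algebra, the equation
\begin{equation}\label{eq:key}
\tau_{c'}(\varphi)=\gamma\tau
\end{equation}
is equivalent to
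\[
\varphi^2=\gamma\tau+c'\gamma^2\tau^2=\gamma t^2+\gamma(c+\gamma c')\tau^2 .
\]
The coefficients of $t^2$ and $t^4$ in $\varphi^2$ are squares. So \eqref{eq:key} implies that $\gamma=u^2$ and, if $n\ge3$, that $c+u^2c'\in k^2$. Conversely, under these conditions $\varphi_u=ut+v\tau$ is a solution, where $v^2=u^2(c+u^2c')$ if $n\ge3$ and $v=0$ if $n=2$. The maps $(\sigma,t)\mapsto(u^{-1}\sigma,\varphi_u)$ in (1) and $t\mapsto\varphi_u$ in (2) are then isomorphisms. It remains to show that the conditions are necessary.

(1) By \eqref{eq:law}, the element $(\sigma,t)$ acts by conjugation on the Frobenius kernel $N$ of $\cD_n(c)$ as $(\sigma',t')\mapsto(\sigma',t'+\tau\sigma')$. Therefore
\begin{equation}\label{eq:Ad}
\text{the matrix coefficients of $\Ad-\Id$ on $\cD_n(c)$ span the line $k\tau$.}
\end{equation}
An isomorphism respects these lines, so the pull-back $\varphi$ of $t$ satisfies \eqref{eq:key}.

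(2) An isomorphism is given by $\varphi=ut+\cdots\in k[t]/(t^{2^n})$ with $u\ne0$ and
\[
\delta\varphi=a'u^{2^{n-1}}t^{2^{n-1}}\otimes\tau_{c'}(\varphi).
\]
Reducing the second factor modulo $t^2$ gives $d\varphi/dt=u$. So $\varphi=ut+\psi$, where $\psi$ is a polynomial in the primitive element $t^2$, and
\[
\delta\psi=t^{2^{n-1}}\otimes\rho,\qquad \rho=ua\tau+a'u^{2^{n-1}}\tau_{c'}(\varphi).
\]
The tensor $\delta\psi$ is symmetric, so $\rho$ is a scalar multiple of $t^{2^{n-1}}$. It also has total degree less than $2^n$, so $\rho=0$. Hence $a'\neq0$, and \eqref{eq:key} holds with $\gamma=ua/(a'u^{2^{n-1}})$. The coefficient of $t^2$ in \eqref{eq:key} gives $\gamma=u^2$, and both conditions follow.
\end{proof}

\section{Subgroup schemes containing the Frobenius kernel}\label{sec:positive}

In this section $H\In G$ and $H'\In G'=\Aut_{C'}$ contain the Frobenius kernels, so that $\Lie H=\fg$ and $\Lie H'=\fg'$. The abstract group scheme $H$ then determines the plane $\PP(V)$ and the action on it. To see how far it determines $C$, we compute the invariant conics.

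If $p=2$, the span of the squares in $S^2\fg$ is $\fg^{(2)}=\Lie G^{(2)}$, on which $G$ acts through $\fr$. Let $\fz(H)\In\fg^{(2)}$ be the space of $\fr(H)$-invariant vector fields on $C^{(2)}$. If $p$ is odd, put $\fz(H)=0$.

\begin{lemm}\label{lem:conics}\leavevmode
\begin{enumerate}[\upshape (1)]
\item $(S^2\fg)^H=kq\oplus\fz(H)$.
\item If $\fz(H)=0$, every isomorphism $H\to H'$ is induced by a unique isomorphism $C\to C'$.
\item Let $p=2$. Then $H\simeq H'$ if and only if there is a linear isomorphism $\gamma\colon V\to V'$ such that $\gamma^*q'\in kq\oplus\fz(H)$ and the induced map $\PP(W)\to\PP(W')$ carries $\fr(H)$ to $\fr(H')$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume $C=\PP^1$, with coordinate $s$ and $\partial=d/ds$. Then $S^2\fg/kq$ is the space of tensors $\varphi(s)\partial^{\otimes2}$ with $\deg\varphi\le4$. The Lie derivatives along $\partial$ and $s\partial$ send $\varphi$ to $\partial\varphi$ and $s\partial\varphi-2\varphi$. If both vanish, then $\varphi=0$ for odd $p$, and $\varphi\in\langle1,s^2,s^4\rangle$ for $p=2$. The latter space is the image of $\fg^{(2)}$. Also $q\notin\fg^{(2)}$, since its polar form is not zero. The claim follows.

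(2) The differential of an isomorphism $\Phi\colon H\to H'$ gives $\gamma\colon V\to V'$ with $\gamma h\gamma^{-1}=\Phi(h)$. So $\gamma^*q'$ is $H$-invariant. If $\fz(H)=0$, then $\gamma$ maps $C$ to $C'$ and induces $\Phi$. An automorphism of $C$ which centralizes $H$ acts trivially on $\fg$, so it is the identity.

(3) The condition on $\gamma^*q'$ implies that $\gamma$ respects the polar forms up to a scalar, so $\gamma$ does induce a map $W\to W'$. The map $\gamma$ constructed in (2) has the required properties. Conversely, given $\gamma$, the group $\gamma H\gamma^{-1}$ fixes $q'$ and $e'$, so it lies in $G'$. Its Lie algebra has dimension $3$, so it is the inverse image of its image in $\PGL(W')$. This image is $\fr(H')$, hence $\gamma H\gamma^{-1}=H'$.
\end{proof}

This lemma does not require $H$ to be infinitesimal. For odd $p$ and $H=G_1$, part (2) is the classical fact that a form of $\mathfrak{sl}_2$ determines its conic.

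\begin{lemm}\label{lem:z}
Let $p=2$ and let $H$ be infinitesimal. The dimension of $\fz(H)$ is $3$ if $\fr(H)$ is trivial, and $2$ if $\fr(H)$ is a nontrivial subgroup of $N^{(2)}$. It is $1$ if $\fr(H)$ is any other unipotent group, or a nontrivial subgroup of a torus. In all other cases it is $0$.
\end{lemm}

\begin{proof}
We work on $C^{(2)}$ and drop the superscripts. Geometrically $\fn=\langle\partial,s^2\partial\rangle$ is commutative, and $s\partial$ acts on it as the identity. So the centralizer in $\fg$ of a nonzero vector $v$ is $\fn$ if $v\in\fn$, and $kv$ otherwise.

This settles the case of a subgroup of a torus. If $\fr(H)$ is unipotent and nontrivial, its Lie algebra lies in $\fn$, so $\fz(H)$ is the space of its invariants in $\fn=W^\vee$. This has dimension $2$ if the action is trivial, and $1$ otherwise. In the remaining cases, by Theorem \ref{th:conj}, the group $\fr(H)$ has positive depth, or is in family (v), or is in family (ii) with $M\ne1$. Its Lie algebra then contains a plane other than $\fn$, whose centralizer is zero.
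\end{proof}

When $\fz(H)$ is a line $k\omega$, let $D_H\In C^{(2)}$ be the divisor of the vector field $\omega$ and put
\[
Z_H=\fr^{-1}(D_H)=\{q=\omega=0\}\In\PP(V).
\]
This is a finite scheme of degree $4$. A quadratic form vanishing on it restricts on $C$ to a multiple of $\omega$, so such forms make up exactly $kq\oplus k\omega$. The next lemma is a special case of the structure theorem of Casnati and Ekedahl \cite[Theorem 2.1]{CE}; we include a proof.

\begin{lemm}\label{lem:quartic}
Every isomorphism of $k$-schemes $Z_H\to Z_{H'}$ extends uniquely to an isomorphism $\PP(V)\to\PP(V')$.
\end{lemm}

\begin{proof}
Let $Z=Z_H$, $R=k[Z]$ and $E=H^0(Z,\mathcal O(1))$. A line meets $Z\In C$ in length at most $2$. So $V^\vee$ is a hyperplane of $E$, say the kernel of a linear form $\eta$. Consider the $R$-linear map
\[
E\to\Hom_k(R,k),\qquad s\mapsto(r\mapsto\eta(rs)).
\]
Its kernel is a submodule contained in $V^\vee$. If it were not zero, then over $\bar k$ it would contain a submodule of length $1$. This would be spanned by the equation of a line meeting $Z$ in length $3$, which is impossible. So the map is an isomorphism, and it sends $V^\vee$ to the forms vanishing at $1$. Thus the embedding of $Z$ is given by an invertible module and a space of sections which depend only on $R$. Uniqueness holds because an element of $R$ preserving this space of sections preserves $k\cdot1$, and so is a scalar.
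\end{proof}

The extension pulls $q'$ back to an element of $kq\oplus k\omega$. So an isomorphism $Z_H\to Z_{H'}$ induces an isomorphism $\PP(W)\to\PP(W')$. It carries $D_H$, which is the schematic image of $Z_H$, to $D_{H'}$.

\begin{prop}\label{prop:pencil}
Let $p=2$ and let $H$, $H'$ be infinitesimal. Assume, as is necessary for $H\simeq H'$, that $\fr(H)$ and $\fr(H')$ are isomorphic over $\bar k$.
\begin{enumerate}[\upshape (1)]
\item If $\fr(H)$ is trivial or equal to $N^{(2)}$, then $H\simeq H'$.
\item If $\fr(H)\simeq\alpha_2$, then $H\simeq H'$ if and only if a symplectic isomorphism $W\to W'$ carries $\fr(H)$ to $\fr(H')$.
\item If $\dim\fz(H)=1$, then $H\simeq H'$ if and only if there is an isomorphism $Z_H\to Z_{H'}$ whose induced map $\PP(W)\to\PP(W')$ carries $\fr(H)$ to $\fr(H')$. Unless $\fr(H)$ is in family \textup{(vi)}, this just means that the $k$-algebras $k[Z_H]$ and $k[Z_{H'}]$ are isomorphic.
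\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:conics}(3). In (1) and (2) the space $\fz(H)$ contains $\fn^{(2)}$, which consists of the quadratic forms with zero polar form that vanish at $e$. Lift a symplectic isomorphism $W\to W'$ to $\gamma\colon V\to V'$ with $\gamma(e)=e'$. Then $\gamma^*q'-q\in\fn^{(2)}$. This proves (1) and the sufficiency in (2).

For the necessity in (2), write $\gamma^*q'=\beta q+\omega$ with $\omega\in\fn^{(2)}$, and $\gamma(e)=ue'$. Evaluating at $e$ gives $\beta=u^2$. So $u^{-1}\gamma$ induces a symplectic isomorphism.

(3) An isomorphism $H\to H'$ respects the invariant quadratic forms, so it carries $Z_H$ to $Z_{H'}$. The converse follows from Lemma \ref{lem:quartic}. Finally, suppose that $\fr(H)$ is not in family (vi). By Theorem \ref{th:conj}, it is either $T_{D_H}[2^l]$, or a Frobenius kernel of one of the subgroups $U$ and $\ker\lambda$ of the stabilizer of $D_H$. So it is determined by $D_H$ and its isomorphism class over $\bar k$, and the condition on the induced map is automatic.
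\end{proof}

\section{Proof of Theorem \ref{th:iso} and of the Corollary}

An infinitesimal subgroup has positive depth exactly when its Lie algebra has dimension $3$. For such subgroups, Theorem \ref{th:iso} follows from Lemmas \ref{lem:conics} and \ref{lem:z} and Proposition \ref{prop:pencil}. For depth $0$ we go through the infinitesimal members of the families.

Family (i) gives $T_D[p^l]\simeq\mu^{k[D]}_{p^l}$, family (ii) gives $\cB_{n,l}(d)$, and family (iii) gives nothing. For odd $p$, Lemma \ref{lem:B} and Proposition \ref{prop:general} show that isomorphic ones are conjugate. This proves part (1).

Let $p=2$. Family (iv) gives $U\cap\{\tau^{2^{n-1}}=0\}$, which $t$ maps isomorphically to $\alpha_{2^n}$. In family (v) we have $f=X^{2^{n-1}}$. By \eqref{eq:law} the function $t+w\tau$ is a cocycle of weight $1$ on this group, and $\tau=\tau_c(t)$. So $(\lambda,t+w\tau)$ is an isomorphism to $\cB_{n,1}(0)$. In family (vi) we have $m=1$ and $g$ is a monomial, which gives $\cH_{a,n}(c)$ with $a\neq0$. Family (vii) gives $\cD_n(c)$.

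Among the four kinds of groups, only the $\mu^L_{2^l}$ are of multiplicative type, and only the $\cB_{n,l}(d)$ with $l\ge1$ are neither unipotent nor of multiplicative type. Among the unipotent ones, only the $\cD_n(c)$ have a Lie algebra of dimension $2$, and $\cH_{a,n}(c)\not\simeq\alpha_{2^n}$ by Lemma \ref{lem:DH}(2). The integers $n$ and $l$ are determined by the orders of the group and of its largest unipotent subgroup. All these groups embed in $\PGL_{2,k}$, by (SN) and \S\ref{sec:twisted}. This proves part (2). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The group $G_1$ contains a copy of $\mu_2$, so a unipotent subgroup has depth $0$. The list follows from Theorem \ref{th:iso}.

View $\cD_m$ inside $P_\xi$, with $c=0$, and let $H\In\cD_m$ have order at least $8$. Then $\nu(H)$ is a nontrivial unipotent group, so $\xi$ is the only point of $\PP(W)$ fixed by $H$. Hence $H$ is in family (ii), or in family (vi) or (vii) for this same $\xi$. It is therefore isomorphic to some $\alpha_{2^n}$, $\cH_{a',n}(0)$ or $\cD_n(0)$, and Lemma \ref{lem:DH} gives the second assertion.

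(2) For depth $0$ use Theorem \ref{th:iso}. A trigonalizable subgroup $H$ of positive depth stabilizes a line of $W$. So $G_1\In H\In P_\xi$ for some $\xi$, and we may take $b=0$. Lemma \ref{lem:affine}, applied to $\nu(H)$, gives $H=\cE_{n,l}(c,d)$. Conversely this group is an extension of $\mu_{2^l}$ by $\cD_n(c)$, so it is trigonalizable. If $k$ is perfect we may take $b=c=0$, and we can make $d=0$ by conjugation, both for $\cB_{n,l}(d)$ and for $\cE_{n,l}(0,d)$. The action on $\cD_n$ is then read from \eqref{eq:law}.
\end{proof}

\begin{rema}\label{rem:GT}
Over an imperfect field of characteristic $2$, the smallest subgroups of $\PGL_{2,k}$ missing from \cite[Theorem 1.1(1)]{GT} have order $8$. An example is $\spec k[t]/(t^8)$ with
\[
\Delta t=t\otimes1+1\otimes t+t^4\otimes t^2+c\,t^4\otimes t^4,\qquad c\notin k^2 .
\]
The computation in \cite[\S5]{GT} uses, in the notation there, the relation $s_1Y_{1112}^2=Y_{1212}$. For $s_1=1$ the correct relation is $Y_{1112}^2=Y_{1212}+s_2Y_{1212}^2$, which is the second equation of \eqref{eq:P} for $\lambda=1$. Over a perfect field one can reduce to $s_2=0$ by conjugation.
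\end{rema}

\section{Semi-direct products acting faithfully on $\PP^1_k$}\label{sec:actions}

We finish with the question of \cite{GT}. An action of $\mu_{2^l}$ on $\cD_n=\cD_n(0)$ by group automorphisms is a $\ZZ/2^l$-grading of the Hopf algebra $R=k[\sigma,t]/(\sigma^2,t^{2^n})$.

\begin{prop}
Let $k$ be a field of characteristic $2$, let $l\ge1$, and let $H=\cD_n\rtimes\mu_{2^l}$ for a nontrivial action.
\begin{enumerate}[\upshape (1)]
\item If $n=1$, then $H$ embeds in $\PGL_{2,k}$ if and only if the weights on $\Lie\cD_1$ are $i$ and $-i$ with $i$ odd.
\item If $n\ge2$ and $l\ge2$, then $H$ embeds in $\PGL_{2,k}$ if and only if the action is faithful.
\item If $n\ge2$ and $l=1$, the nontrivial actions are those for which $\sigma$ and
\[
\theta=t+a_1t^2+a_2t^4+\dots+a_{n-1}t^{2^{n-1}}
\]
have weight $1$, for arbitrary $a_j\in k$. The group $H$ embeds in $\PGL_{2,k}$ if and only if $a_j=0$ for $2\le j\le n-2$.
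\end{enumerate}
\end{prop}

\begin{proof}
If $H$ embeds, the proof of Corollary \ref{cor} shows that $G_1\In H\In P_\xi$ for some $\xi$, with $\cD_n=H\cap\ker\lambda$. The composition factors of $\fn=W^\vee$ under $P$ are $\lambda$ and $\lambda^{-1}$. So the weights are $i$ and $-i$ with $i$ odd, and the action is faithful. This gives the necessity in (1) and (2). The sufficiency in (1) holds because any action on $\alpha_2\times\alpha_2$ is linear.

Let $n\ge2$. By \eqref{eq:Ad} the element $t^2$ is homogeneous, so
\[
E=\{\varphi\in R\mid\delta\varphi\in R\otimes t^2\}
\]
is a graded subspace. Let $\varphi\in E$. Reducing the second factor modulo $(\sigma,t^2)$ shows that $\partial\varphi/\partial t$ is a constant $u$, so $\psi=\varphi-ut$ lies in $k[\sigma,t^2]$. The tensor $\delta\psi$ is symmetric, hence a multiple of $t^2\otimes t^2$. This monomial cannot occur, since $\delta(t^4)=0$. So $\psi$ is primitive, and
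\[
E=\langle t,\sigma,t^2,t^4,\dots,t^{2^{n-1}}\rangle,\qquad \delta E=k\,\sigma\otimes t^2 .
\]

It follows that $\sigma$ is homogeneous, and that $E$ contains a homogeneous element $\theta=t+a_0\sigma+\sum_{j\ge1}a_jt^{2^j}$, say of weight $i$. We have
\[
\theta^2=t^2+\sum_{j=1}^{n-2}a_j^2t^{2^{j+1}},\qquad \delta\theta=\sigma\otimes t^2 .
\]
So $t^2$ has weight $2i$, $\sigma$ has weight $-i$, and $2^{j+1}i=2i$ whenever $a_j\ne0$ and $1\le j\le n-2$. Since $\sigma$ and $\theta$ generate $R$, the action is faithful exactly when $i$ is odd.

If $i$ is odd and $l\ge2$, this forces $\theta^2=t^2$. Then $(\sigma,\theta)$ is an automorphism of $\cD_n$. Up to an automorphism of $\mu_{2^l}$, it turns the action into that of Corollary \ref{cor}. This proves (2).

Let $l=1$, so $i=1$. We may take $a_0=0$. Any choice of the other $a_j$ defines a grading of Hopf algebras, because $t^2$ is a polynomial in $\theta^2$. If $a_j=0$ for $2\le j\le n-2$, then $\theta^2=t^2+a_1^2t^4$. By \eqref{eq:P} and \eqref{eq:law}, the map $(\lambda,\sigma,t^2,\theta)$ embeds $H$ in $P$, for $c=a_1^2$ and $b=0$.

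Conversely, suppose that $G_1\In H\In P_\xi$. The line $\Lie\mu_2$ is not in $\fn$, so we may choose the linear form $z$ of \S\ref{sec:two} in it. Call $(\lambda,\sigma_1,\tau_1,t_1)$ the resulting coordinates on $P$. Then $\mu_2=\{\lambda^2=1,\ \sigma_1=\tau_1=t_1=0\}$, because the latter group fixes the divisor $z=0$ pointwise. On $\cD_n$ we have $k\tau_1=kt^2$ by \eqref{eq:Ad}. So $t_1$ is an element of $E$ of weight $1$ which is not primitive, that is, $t_1=u\theta+v\sigma$ with $u\neq0$. Hence
\[
u^2\theta^2=t_1^2=\tau_1+c\tau_1^2\in\langle t^2,t^4\rangle,
\]
and $a_j=0$ for $2\le j\le n-2$.
\end{proof}

For example, let $n\ge4$ and $\theta=t+t^4$. This gives a faithful action of $\mu_2$ on $\cD_n$, defined over $\FF_2$, whose semi-direct product has no faithful action on the projective line over any extension field.

\end{document}
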